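# The $\mathcal N=2$ Jack superpolynomials from gauge transforms of one Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alarie-Vézina, Lapointe and Mathieu proved that the $\mathcal N=2$ Jack superpolynomials are the unique unitriangular joint eigenfunctions of the supersymmetric Calogero–Sutherland Hamiltonian and three further charges. We give a short proof from the definitions. It rests on one identity: conjugating the Hamiltonian by $z_1\cdots z_m$ produces the sum of the first $m$ Dunkl operators. The same idea gives integrability and both orthogonality theorems, including the combinatorial one, which the original paper states without a complete proof.

## 1. Introduction

### Previous work

The main theorem of [1] is its Theorem 16, restated below as Theorem 1. The proof there has four stages.

1. Four Sekiguchi generating operators are diagonalised using the degenerate Hecke relations (Proposition 9).
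2. They are shown to be triangular by importing a result of [2] on $(q,t)$ Cherednik operators and taking a limit. This gives triangularity of the eigenfunctions (Propositions 10 and 11).
3. Their quadratic coefficients are shown to separate comparable superpartitions (Lemma 14 and Proposition 15).
4. These coefficients are converted into the Hamiltonian and the three charges, using a quoted expression for the Hamiltonian in terms of Dunkl operators.

This extends the $\mathcal N=1$ theory of Desrosiers, Lapointe and Mathieu [4, 5, 6]. I know of no other proof of the $\mathcal N=2$ theorem.

There are closely related results. Takemura and Uglov [14] constructed orthogonal eigenbases of the spin Calogero–Sutherland model using Yangians. Lapointe [9] and Concha and Lapointe [3] proved triangularity and orthogonality of the $m$-symmetric Macdonald polynomials using the double affine Hecke algebra.

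### What is new

We replace the four operators of the theorem by four conjugates of the Hamiltonian by monomials. One two-variable formula for the Hamiltonian then gives all four dominance conditions and all four eigenvalues.

**The whole proof is Section 3.** It uses no Sekiguchi operators, Hecke relations, Bruhat order or $(q,t)$ theory, and it never expands a product of Dunkl operators. It does not assume that the Dunkl operators commute or that the non-symmetric Jack polynomials exist, since both facts come out of the argument. It also shows that one operator can replace the four.

Sections 4 and 5 are not needed for the main theorem. Section 4 recovers integrability and analytic orthogonality. Section 5 proves Claim 25 of [1], the combinatorial orthogonality, by an induction that needs no reproducing kernel. The norm and evaluation conjectures of [1] are not addressed.

### Borrowed ideas

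Constructing eigenfunctions by orthogonal projection is the method of Macdonald [10] and Opdam [12]. The order $\prec$ below is Lapointe's order on $m$-partitions [9] with $m=N$. The conjugation identity is a trigonometric analogue of the commutator formula $[\Delta,x_i]=2T_i$ for Dunkl's operators [7], and it can also be deduced from the raising operator of Knop and Sahi [8]. Our contribution is to verify it directly and derive everything else from it.

## 2. Definitions and statement

As in [1], the parameter $\alpha$ is generic. We realise it as a transcendental real number in $(0,1)$ and work in $R=\mathbb R[z_1,\dots,z_N]$. Section 6 extends the results to every $\alpha>0$.

### Polynomials

Let $K_{ij}$ exchange $z_i$ and $z_j$, and put $\vartheta_i=z_i\,\partial/\partial z_i$. The Dunkl operators are
$$
D_i=\alpha\vartheta_i+\sum_{j<i}\frac{z_i}{z_i-z_j}(1-K_{ij})+\sum_{j>i}\frac{z_j}{z_i-z_j}(1-K_{ij})-(i-1).
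$$
For $\eta\in\mathbb N^N$, the non-symmetric Jack polynomial $E_\eta$ has coefficient $1$ at $z^\eta$ and satisfies $D_iE_\eta=\hat\eta_iE_\eta$ for all $i$, where
$$
\hat\eta_i=\alpha\eta_i-\#\{j<i:\eta_j\ge\eta_i\}-\#\{j>i:\eta_j>\eta_i\}.
$$
Lemma 3 shows that exactly one polynomial has these properties. The exchange Hamiltonian is
$$
L=\alpha\sum_i\vartheta_i^2+\sum_{i<j}h_{ij},\qquad
h_{ij}=\frac{z_i+z_j}{z_i-z_j}(\vartheta_i-\vartheta_j)-\frac{2z_iz_j}{(z_i-z_j)^2}(1-K_{ij}).
$$
Since $h_{ij}=h_{ji}$, it commutes with $S_N$.

Write $\eta^+$ for the decreasing rearrangement of $\eta$, and $\le$ for the dominance order on partitions. For $0\le m\le N$, let $1^m=(1,\dots,1,0,\dots,0)$ have $m$ ones, and put
$$
\eta^{(m)}=(\eta+1^m)^+ .
$$

### Superpolynomials

Adjoin anticommuting variables $\phi_i,\theta_i$. A superpolynomial is *symmetric* if it is invariant under permutations of the triples $(z_i,\phi_i,\theta_i)$.

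A *sector* is given by integers $0=M_0\le M_1\le M_2\le M_3\le M_4=N$. Its blocks are $B_k=\{M_{k-1}+1,\dots,M_k\}$. Put
$$
\Theta=\prod_{i\in B_1}\phi_i\theta_i\prod_{i\in B_2}\phi_i\prod_{i\in B_3}\theta_i,\qquad G=S_{B_1}\times S_{B_2}\times S_{B_3}\times S_{B_4}.
$$
Define the sign $\chi(w)$ by $w\Theta=\chi(w)\Theta$ for $w\in G$. The symmetric superpolynomials of the sector are the sums $\sum_{w\in S_N/G}w(\Theta f)$, where $f$ belongs to
$$
R^\chi=\{f\in R: wf=\chi(w)f\text{ for all }w\in G\}.
$$
We fix a sector and identify each such superpolynomial with $f$, its coefficient of $\Theta$.

A *superpartition* is a vector $\Lambda\in\mathbb N^N$ that decreases weakly on $B_1$ and $B_4$ and strictly on $B_2$ and $B_3$. Put $\Lambda^{[k]}=\Lambda^{(M_k)}$ and define
$$
\Omega\le\Lambda\iff\Omega^{[k]}\le\Lambda^{[k]}\quad\text{for }k=0,1,2,3.
$$
These four partitions determine $\Lambda$, because for $k=1,2,3$,
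$$
\sum_i t^{\Lambda^{[k]}_i}-\sum_i t^{\Lambda^{[k-1]}_i}=(t-1)\sum_{i\in B_k}t^{\Lambda_i}.
$$

Let $A=\sum_{w\in G}\chi(w)w$. Let $w_0\in G$ reverse each block, put $\Lambda^R=w_0\Lambda$, and let $f_\Lambda$ be the order of the stabiliser of $\Lambda$ in $G$. The monomials and the Jack superpolynomials [1, Definitions 3 and 8] are
$$
m_\Lambda=\frac1{f_\Lambda}Az^\Lambda,\qquad P_\Lambda=\frac{\chi(w_0)}{f_\Lambda}AE_{\Lambda^R}.
$$
The $m_\Lambda$ are the nonzero signed orbit sums of monomials, so they form a basis of $R^\chi$.

The Hamiltonian $\mathcal H$ of [1] is $L/\alpha$ with each $K_{ij}$ replaced by the exchange $(\phi_i,\theta_i)\leftrightarrow(\phi_j,\theta_j)$. The two exchanges agree on symmetric superpolynomials. The charge $\mathcal I_{[k]}$ extracts the $\Theta$-term, applies $D_1+\dots+D_{M_k}$, and symmetrises again. We normalise symmetrisation as $|G|^{-1}\sum_{w\in S_N}w$, as in the proofs of [1]. Formula (4) below shows that $D_1+\dots+D_{M_k}$ commutes with $G$. So on $R^\chi$,
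$$
\alpha\mathcal H=L,\qquad \mathcal I_{[k]}=D_1+\dots+D_{M_k}\quad(k=1,2,3).\tag{1}
$$

**Theorem 1.** *$P_\Lambda$ is the unique symmetric superpolynomial that*

*(i) has the form $m_\Lambda+\sum_{\Omega<\Lambda}c_\Omega m_\Omega$, and*

*(ii) is an eigenfunction of $\mathcal H$, $\mathcal I_{[1]}$, $\mathcal I_{[2]}$ and $\mathcal I_{[3]}$.*

*Uniqueness still holds if (ii) is required only for the single operator $2\alpha\mathcal H+\mathcal I_{[1]}+\mathcal I_{[2]}+\mathcal I_{[3]}$.*

## 3. Proof of Theorem 1

For $0\le m\le N$, define the gauge transforms
$$
L_m=g_m^{-1}Lg_m,\qquad g_m=z_1\cdots z_m .
$$
Write $\nu\prec\eta$ if $\nu^{(m)}\le\eta^{(m)}$ for all $m$, with strict inequality for at least one $m$. This is a strict partial order.

Put $\|\eta\|^2=\sum_i\eta_i^2$ and
$$
\varepsilon(\eta)=\alpha\|\eta\|^2+\sum_{i<j}|\eta_i-\eta_j|.
$$
For partitions $\mu$ and $\lambda$,
$$
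\mu<\lambda\ \Longrightarrow\ \|\mu\|<\|\lambda\|\ \text{ and }\ \varepsilon(\mu)<\varepsilon(\lambda).\tag{2}
$$
Indeed, summation by parts gives $\sum_i c_i(\lambda_i-\mu_i)\ge0$ for every weakly decreasing sequence $c$. Taking $c=\mu$ gives $\|\lambda\|^2-\|\mu\|^2\ge\|\lambda-\mu\|^2>0$. Taking $c_i=N+1-2i$ handles the second term of $\varepsilon$.

Give $R$ the positive definite scalar product
$$
\langle f,h\rangle=\int_{|z_1|=\dots=|z_N|=1}\bar f\,h\,W,\qquad W=\prod_{i<j}|z_i-z_j|^{2/\alpha},
$$
where the integral is against Haar measure.

**Lemma 2.** *For $0\le m\le N$:*

*(a) We have*
$$
L_m=L+2(D_1+\dots+D_m)+m(\alpha+N-1).\tag{3}
$$

*(b) $L_mz^\eta\in\varepsilon(\eta^{(m)})\,z^\eta+\operatorname{span}\{z^\nu:\nu\prec\eta\}$.*

*(c) $L_m$ is self-adjoint for $\langle\ ,\ \rangle$.*

*Proof.* (a) In $D_1+\dots+D_m$, the two terms belonging to a pair $i,j\le m$ cancel. Hence
$$
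D_1+\dots+D_m=\alpha\sum_{i\le m}\vartheta_i+\sum_{i\le m<j}\frac{z_j}{z_i-z_j}(1-K_{ij})-\binom m2.\tag{4}
$$
Conjugation by $g_m$ adds $2\vartheta_i+1$ to $\vartheta_i^2$ for $i\le m$. It changes $h_{ij}$, for $i<j$, only if $i\le m<j$. In that case it replaces $\vartheta_i$ by $\vartheta_i+1$ and $K_{ij}$ by $(z_j/z_i)K_{ij}$, so it adds
$$
\frac{z_i+z_j}{z_i-z_j}-\frac{2z_j}{z_i-z_j}K_{ij}=1+\frac{2z_j}{z_i-z_j}(1-K_{ij}).
$$
Summing these changes and comparing with (4) gives (3).

(b) Let $\gamma=\eta+1^m$. Name the indices of a pair so that $d=\gamma_i-\gamma_j\ge0$, and put $v=z_j/z_i$. Then
$$
h_{ij}z^\gamma=\Big(d\,\frac{1+v}{1-v}-\frac{2v(1-v^d)}{(1-v)^2}\Big)z^\gamma=\Big(d+2\sum_{0<t<d}(d-t)v^t\Big)z^\gamma .
$$
So the coefficient of $z^\eta$ in $L_mz^\eta$ is $\varepsilon(\gamma)$. Every other exponent $\nu$ arises from $\eta$ by moving $t$ units from position $i$ to position $j$, where $0<t<d$.

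Moving $t$ units from one entry to an entry smaller by at least $t$ lowers the sorted vector weakly in dominance. It lowers it strictly if the gap exceeds $t$. In $\eta+1^m$ the gap is $d>t$. In any other $\eta+1^l$ the gap is at least $d-1\ge t$, because the entries of $1^l-1^m$ all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. Hence $\nu\prec\eta$.

(c) On the torus, $|z_i-z_j|^2=-(z_i-z_j)^2/(z_iz_j)$. Therefore
$$
L=\alpha\sum_iW^{-1}\vartheta_iW\vartheta_i+\sum_{i<j}\frac{2}{|z_i-z_j|^2}(1-K_{ij}).
$$
Since $\alpha<1$, the function $W$ is $C^2$ and $W/|z_i-z_j|^2$ is continuous. The first sum is self-adjoint by integration by parts. The second is self-adjoint because $K_{ij}$ fixes $W/|z_i-z_j|^2$. Finally, $|g_m|=1$ on the torus, so conjugation by $g_m$ preserves self-adjointness. ∎

**Lemma 3.** *The $E_\eta$ exist, are unique, and form an orthogonal basis of $R$. Moreover,*
$$
E_\eta\in z^\eta+\operatorname{span}\{z^\nu:\nu\prec\eta\},\qquad L_mE_\eta=\varepsilon(\eta^{(m)})E_\eta\quad(0\le m\le N).
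$$

*Proof.* Let $V=\operatorname{span}\{z^\nu:\nu\prec\eta\}$. By (b), every $L_m$ preserves the finite-dimensional spaces $V$ and $V\oplus\mathbb Rz^\eta$. By (c), it preserves the orthogonal complement of the first in the second. This complement is a line, spanned by some $E\in z^\eta+V$. By (b), $L_mE=\varepsilon(\eta^{(m)})E$.

By (a), $L_i-L_{i-1}=2D_i+\alpha+N-1$. The definition of $\varepsilon$ gives
$$
\varepsilon(\eta+1^i)-\varepsilon(\eta+1^{i-1})=2\hat\eta_i+\alpha+N-1,
$$
since the distance between entries $i$ and $j$ falls by $1$ for each $j$ counted in $\hat\eta_i$, and rises by $1$ for every other $j\ne i$. So $D_iE=\hat\eta_iE$.

As $\eta$ varies, these polynomials form a basis by unitriangularity. Their joint eigenvalues are distinct because $\alpha$ is irrational. So the joint eigenspaces of the self-adjoint operators $D_i$ are mutually orthogonal lines, and $E=E_\eta$. ∎

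**Proof of Theorem 1.**

*Eigenfunctions.* The monomial $g_{M_k}$ is $G$-invariant, so $L_{M_k}$ commutes with $A$. Lemma 3 gives
$$
L_{M_k}P_\Lambda=\varepsilon(\Lambda^{[k]})P_\Lambda\qquad(k=0,1,2,3).\tag{5}
$$
By (1) and (3), this is (ii).

*Triangularity.* Put $\eta=\Lambda^R$ and apply $\chi(w_0)A/f_\Lambda$ to the expansion of $E_\eta$ in Lemma 3. The term $z^\eta$ gives exactly $m_\Lambda$. A term $z^\nu$ with $\nu\prec\eta$ gives either zero or a multiple of $m_\Omega$, where $\Omega$ is $\nu$ sorted within blocks. We have $\Omega^{[k]}=\nu^{(M_k)}\le\Lambda^{[k]}$, so $\Omega\le\Lambda$.

Suppose $\Omega=\Lambda$, so that $\nu\in G\eta$. By (2), $\|\nu+1^m\|<\|\eta+1^m\|$ for some $m$. Since $\|\nu\|=\|\eta\|$, this says
$$
\nu_1+\dots+\nu_m<\eta_1+\dots+\eta_m.
$$
That is impossible, because $\eta$ is weakly increasing on each block. This proves (i).

*Uniqueness.* Let $X=\sum_{k=0}^3L_{M_k}$. Up to an additive constant, $X$ equals $2(2\alpha\mathcal H+\mathcal I_{[1]}+\mathcal I_{[2]}+\mathcal I_{[3]})$. By (2) and (5), its eigenvalue on $P_\Omega$ is strictly smaller than its eigenvalue on $P_\Lambda$ whenever $\Omega<\Lambda$. By the triangularity just proved, any element of the form (i) can be written as $P_\Lambda+\sum_{\Omega<\Lambda}b_\Omega P_\Omega$. It is an eigenfunction of $X$ only if every $b_\Omega$ is zero. ∎

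## 4. Integrability and analytic orthogonality

Put
$$
S_m(u)=\prod_{i\le m}(D_i+\alpha+u)\prod_{i>m}(D_i+u),\qquad \sigma_\lambda(u)=\prod_{r=1}^N(\alpha\lambda_r+1-r+u).
$$
The four towers of conserved quantities in [1] are the coefficients of $S_{M_k}(u)$ for $k=0,1,2,3$.

We have $\hat\eta_i=\alpha\eta_i+1-r_i$, where $r_i$ is the position of $\eta_i$ when $\eta$ is sorted decreasingly with ties kept in their original order. The same permutation sorts $\eta+1^m$. Hence
$$
S_m(u)E_\eta=\sigma_{\eta^{(m)}}(u)E_\eta.\tag{6}
$$

**Lemma 4.** *$K_{i,i+1}E_\eta$ is a linear combination of $E_\eta$ and $E_{s_i\eta}$, where $s_i$ exchanges entries $i$ and $i+1$.*

*Proof.* The operator $K_{i,i+1}$ commutes with $L_m$ for $m\ne i$. So if $E_\nu$ occurs in $K_{i,i+1}E_\eta$, then $\varepsilon(\nu^{(m)})=\varepsilon(\eta^{(m)})$ for all $m\neq i$. Comparing coefficients of $\alpha$ gives $\|\nu\|=\|\eta\|$ and $\nu_1+\dots+\nu_m=\eta_1+\dots+\eta_m$ for $m\ne i$.

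Thus $\nu$ and $\eta$ agree outside positions $i,i+1$. Their entries in those two positions have the same sum and the same sum of squares, so they agree up to order. ∎

The analytic scalar product of [1] is $|S_N/G|\,\langle\ ,\ \rangle$ on each sector, and different sectors are orthogonal.

**Theorem 5** ([1, Proposition 9, Corollaries 13 and 17, Theorem 23]).

*(a) $S_{M_k}(u)P_\Lambda=\sigma_{\Lambda^{[k]}}(u)P_\Lambda$. The $4N$ non-leading coefficients of the $S_{M_k}(u)$ commute on symmetric superpolynomials, and $\mathcal H$ is a polynomial in them.*

*(b) The $P_\Lambda$ are the unique family of the form (i) that is orthogonal for $\langle\ ,\ \rangle$.*

*Proof.* By Lemma 4,
$$
P_\Lambda\in\operatorname{span}\{E_\nu:\nu\in G\Lambda\}.\tag{7}
$$

(a) Every $\nu\in G\Lambda$ has $\nu^{(M_k)}=\Lambda^{[k]}$, so (6) gives the eigenvalue. The operators commute because the $P_\Lambda$ form a basis. Comparing eigenvalues on each $E_\eta$ gives
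$$
\alpha L=\sum_i\Big(D_i+\frac{N-1}2\Big)^2-\frac{N(N^2-1)}{12},
$$
which is a polynomial in the coefficients of $S_0(u)$.

(b) For different $\Lambda$, the spaces in (7) are orthogonal by Lemma 3. In any orthogonal family of the form (i), the member indexed by $\Lambda$ must be $m_\Lambda$ minus its orthogonal projection onto $\operatorname{span}\{m_\Omega:\Omega<\Lambda\}$. This gives uniqueness. ∎

The next lemma shows that all four towers are gauge transforms of the first.

**Lemma 6.** *$S_0(u)$ commutes with all permutations of the variables, and $S_0(u)\,g_m=g_m\,S_m(u)$.*

*Proof.* Let $U_\lambda=\operatorname{span}\{E_\nu:\nu^+=\lambda\}$. By Lemma 4, it is stable under permutations. By (6), $S_0(u)$ acts on it as the scalar $\sigma_\lambda(u)$. This proves the first assertion. For the second, it suffices by (6) to show that $f=g_mE_\eta$ lies in $U_{\eta^{(m)}}$.

Rename the variables as $y=(z_{m+1},\dots,z_N,z_1,\dots,z_m)$. For $0\le j\le N$, the product $y_1\cdots y_jf$ has the form $g_lE_\eta$ or $g_Ng_lE_\eta$. The first is an eigenfunction of $L$ by Lemma 3. So is the second, because $L_N-L$ is a scalar in each degree.

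By (3) in the variables $y$, the polynomial $f$ is therefore a joint eigenfunction of the Dunkl operators in $y$. So it is a multiple of some $E_\nu(y)$, which lies in $U_{\nu^+}$. By Lemma 3, both $\nu^+$ and $\eta^{(m)}$ are the greatest sorted exponent occurring in $f$. Hence they are equal. ∎

## 5. Combinatorial orthogonality

Let $p_r=\sum_{i=1}^Nz_i^r$ and $p_\lambda=\prod_ip_{\lambda_i}$, the product being over the $\ell(\lambda)$ nonzero parts. Put $\mathsf z_\lambda=\prod_{r\ge1}r^{n_r}n_r!$, where $n_r$ is the multiplicity of $r$ in $\lambda$.

Write $\Lambda=(\Lambda^1;\Lambda^2;\Lambda^3;\lambda)$ by blocks. The quasi-power sums and the combinatorial scalar product of [1] are
$$
q_\Lambda=\prod_{i\in B_1}\Big(\sum_j\phi_j\theta_jz_j^{\Lambda_i}\Big)\,m_{(;\Lambda^2;\Lambda^3;)}\,p_\lambda,\qquad
\langle\!\langle q_\Lambda,q_\Omega\rangle\!\rangle=\delta_{\Lambda\Omega}\,\alpha^{M_1+\ell(\lambda)}\,\xi_\Lambda\,\mathsf z_\lambda .
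$$
Here $m_{(;\Lambda^2;\Lambda^3;)}$ denotes the full superpolynomial. The number $\xi_\Lambda$ is the product of the factorials of the multiplicities in $\Lambda^1$, zero included. In degree $d$ one takes $N\ge M_3+d$, so that the $q_\Lambda$ form a basis.

**Theorem 7** ([1, Claim 25]). *The $P_\Lambda$ are the unique family of the form (i) that is orthogonal for $\langle\!\langle\ ,\ \rangle\!\rangle$.*

*Proof.* Uniqueness follows as in Theorem 5(b). Different sectors and different degrees are orthogonal by definition, so we work within one sector and one degree.

**Step 1. We may take $N$ as large as we like.** Suppose $N>M_3$ and set $z_N=0$. This intertwines $L$ with $L+\sum_{i<N}\vartheta_i$ in $N-1$ variables. By (4), it intertwines each $\mathcal I_{[k]}$ with its counterpart in $N-1$ variables. It sends $m_\Omega$ to $m_\Omega$ if $\Omega_N=0$, and to zero otherwise.

By Theorem 1, it therefore sends $P_\Lambda$ to $P_\Lambda$ when $\Lambda_N=0$. It also sends $q_\Omega$ to $q_\Omega$. So the expansion of $P_\Lambda$ in the $q_\Omega$ does not depend on $N$.

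**Step 2. A simpler scalar product.** Put $n=\max(M_3,1)$. Let $F^d$ be the space of homogeneous polynomials of degree $d$ that are symmetric in $z_{n+1},\dots,z_N$. We use only degrees $d\le N-n$. By the fundamental theorem on symmetric polynomials, $F^d$ then has the basis $z^ap_\lambda$, where $a\in\mathbb N^n$ and $|a|+|\lambda|=d$. Define
$$
(z^ap_\lambda,\,z^bp_\mu)=\delta_{ab}\,\delta_{\lambda\mu}\,\alpha^{\ell(\lambda)}\mathsf z_\lambda .
$$
Permutations of $z_1,\dots,z_n$ are isometries. So is the operator $Z_i$ of multiplication by $z_i$, for $i\le n$.

Let $G'=S_{B_1}\times S_{B_2}\times S_{B_3}$ and $a=(\Lambda_1,\dots,\Lambda_{M_3})$. The coefficient of $\Theta$ in $q_\Lambda$ is $\sum_{w\in G'}\chi(w)\,w(z^a)\,p_\lambda$. These polynomials are orthogonal for $(\ ,\ )$, with squared norms $|G'|\,\xi_\Lambda\,\alpha^{\ell(\lambda)}\mathsf z_\lambda$. So $\langle\!\langle\ ,\ \rangle\!\rangle$ is a constant multiple of $(\ ,\ )$ on the sector. From now on, adjoints refer to $(\ ,\ )$.

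**Step 3. $D_1$ is self-adjoint on $F^d$.** The adjoint of multiplication by $p_r$ is $p_r^*=\alpha r\,\partial/\partial p_r$. The adjoint $Z_i^*$ lowers $a_i$ by one, and gives zero if $a_i=0$. For $j\le n$, put
$$
Y_j=\sum_{r\ge1}Z_j^r(Z_1^*)^r.
$$
In particular, $Y_1$ multiplies $z^ap_\lambda$ by $a_1$. The chain rule gives $\alpha\vartheta_1=\alpha Y_1+\sum_rZ_1^rp_r^*$.

The divided differences in $D_1$ commute with multiplication by $p_\lambda$, and
$$
\frac{z_j}{z_1-z_j}(1-K_{1j})\,z_1^bz_j^c=\sum_{r=1}^bz_1^{b-r}z_j^{c+r}-\sum_{r=1}^cz_1^{c-r}z_j^{b+r}.
$$
Summed over $2\le j\le N$, the first sums give $\sum_rp_r(Z_1^*)^r-Y_1$. The second sum is $Y_jK_{1j}$ for $j\le n$, and it is empty for $j>n$. Hence
$$
D_1=(\alpha-1)Y_1+\sum_{r\ge1}\big(Z_1^rp_r^*+p_r(Z_1^*)^r\big)-\sum_{j=2}^nY_jK_{1j}.
$$
This is self-adjoint, since $Y_1$ is diagonal and $Y_j^*=K_{1j}Y_jK_{1j}$ for $j\ge2$. For $n=1$ it is, up to conventions, the operator used by Nazarov and Sklyanin [11] and by Sergeev and Veselov [13].

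**Step 4. $S=S_0(u)$ is self-adjoint on $F^d$ for real $u\ge N$.** We use induction on $d$. The case $d=0$ is trivial, so let $d\ge1$.

The eigenvalues $\hat\eta_1+u$ of $D_1+u$ are positive. On $F^{d-1}$, the operator
$$
S_1(u)=S\,(D_1+\alpha+u)(D_1+u)^{-1}
$$
is a product of commuting self-adjoint operators, so it is self-adjoint. By Lemma 6, $SZ_1=Z_1S_1(u)$. Since $Z_1$ is an isometry, $S$ is self-adjoint on $z_1F^{d-1}$. By symmetry, it is self-adjoint on $z_iF^{d-1}$ for every $i\le n$.

For $J\subseteq\{1,\dots,n\}$, let $F_J\subseteq F^d$ be spanned by the $z^ap_\lambda$ with $\{i:a_i>0\}=J$. Then $F^d$ is the orthogonal direct sum of the $F_J$. The elements of $F_J$ are exactly the products of $\prod_{i\in J}z_i$ with homogeneous polynomials of degree $d-|J|$ that are symmetric in all variables outside $J$. So $S$ preserves $F_J$: permute $J$ to $\{1,\dots,m\}$ and use Lemma 6.

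If $i\in J$, then $F_J\subseteq z_iF^{d-1}$, so $S$ is self-adjoint on $F_J$. It remains to treat $F_\emptyset$, which consists of symmetric polynomials. For $f,h\in F_\emptyset$ we have $D_1f=\sum_rz_1^rp_r^*f\in z_1F^{d-1}$, and
$$
(D_1f,D_1h)=\sum_r(p_rp_r^*f,h)=\alpha d\,(f,h).
$$
Since $S$ commutes with $D_1$,
$$
\alpha d\,(Sf,h)=(SD_1f,D_1h)=(D_1f,SD_1h)=\alpha d\,(f,Sh).
$$
This completes the induction.

**Step 5. Conclusion.** Let $\Lambda\ne\Omega$ have degree $d$, and take $N\ge d+2n$. Choose $k$ with $\Lambda^{[k]}\ne\Omega^{[k]}$. The polynomial $\sigma_\lambda(u)$ determines $\lambda$, because $\alpha\lambda_r+1-r$ is strictly decreasing in $r$. So we can choose $u\ge N$ with $\sigma_{\Lambda^{[k]}}(u)\ne\sigma_{\Omega^{[k]}}(u)$.

By Theorem 5(a) and Lemma 6, $g_{M_k}P_\Lambda$ and $g_{M_k}P_\Omega$ are eigenvectors of $S$ in $F^{d+M_k}$ with these two eigenvalues. Therefore
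$$
(P_\Lambda,P_\Omega)=(g_{M_k}P_\Lambda,\,g_{M_k}P_\Omega)=0.\qquad∎
$$

## 6. Two remarks

**Every $\alpha>0$.** By Lemma 2(b), the eigenvalue equation for $\sum_mL_m$ determines the coefficients of $E_\eta$ recursively. The denominators are $\sum_m\big(\varepsilon(\eta^{(m)})-\varepsilon(\nu^{(m)})\big)$ with $\nu\prec\eta$. By (2), they are positive for all $\alpha>0$. So the coefficients of $E_\eta$ and $P_\Lambda$ lie in $\mathbb Q(\alpha)$ and have no poles at positive $\alpha$.

The algebraic identities above therefore specialise to every $\alpha>0$, and analytic orthogonality extends by analyticity in $\alpha$. The uniqueness arguments in Theorems 1, 5 and 7 use only $\alpha>0$. So all three theorems hold for every positive $\alpha$.

**Other block structures.** Sections 3 and 4 do not depend on the number of blocks or on which blocks are antisymmetric. They apply to any number $\mathcal N$ of anticommuting families, with $2^{\mathcal N}$ blocks, Hamiltonian $L/\alpha$, and single operator $\sum_kL_{M_k}$. Section 5 does not depend on the order of the three marked blocks. So the alternative orderings in Appendix A of [1] also give families that are orthogonal for $\langle\!\langle\ ,\ \rangle\!\rangle$, as conjectured there.

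## References

1. L. Alarie-Vézina, L. Lapointe, P. Mathieu, *The $\mathcal N=2$ supersymmetric Calogero–Sutherland model and its eigenfunctions*, arXiv:1801.02421.
2. O. Blondeau-Fournier, P. Desrosiers, L. Lapointe, P. Mathieu, *Macdonald polynomials in superspace as eigenfunctions of commuting operators*, arXiv:1202.3922.
3. M. Concha, L. Lapointe, *The $m$-symmetric Macdonald polynomials*, arXiv:2311.12625.
4. P. Desrosiers, L. Lapointe, P. Mathieu, *Jack polynomials in superspace*, arXiv:hep-th/0209074.
5. P. Desrosiers, L. Lapointe, P. Mathieu, *Orthogonality of Jack polynomials in superspace*, arXiv:math-ph/0509039.
6. P. Desrosiers, L. Lapointe, P. Mathieu, *Jack superpolynomials with negative fractional parameter: clustering properties and super-Virasoro ideals*, arXiv:1109.2832.
7. C. F. Dunkl, *Differential-difference operators associated to reflection groups*, Trans. Amer. Math. Soc. 311 (1989), 167–183.
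8. F. Knop, S. Sahi, *A recursion and a combinatorial formula for Jack polynomials*, Invent. Math. 128 (1997), 9–22.
9. L. Lapointe, *$m$-Symmetric functions, non-symmetric Macdonald polynomials and positivity conjectures*, arXiv:2206.05177.
10. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
11. M. Nazarov, E. Sklyanin, *Integrable hierarchy of the quantum Benjamin–Ono equation*, SIGMA 9 (2013), 078.
12. E. M. Opdam, *Harmonic analysis for certain representations of graded Hecke algebras*, Acta Math. 175 (1995), 75–121.
13. A. N. Sergeev, A. P. Veselov, *Dunkl operators at infinity and Calogero–Moser systems*, Int. Math. Res. Not. (2015).
14. K. Takemura, D. Uglov, *The orthogonal eigenbasis and norms of eigenvectors in the spin Calogero–Sutherland model*, arXiv:solv-int/9611006.
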